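\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\dg}{^{\dagger}}
\newcommand{\br}{\mathbf r}
\newcommand{\bR}{\mathbf R}
\newcommand{\bK}{\mathbf K}
\newcommand{\bk}{\mathbf k}
\newcommand{\bX}{\mathbf X}
\newcommand{\bs}{\mathbf s}
\newcommand{\bb}{\mathbf b}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\TR}{T_{\mathcal R}}
\newcommand{\TK}{T_{\mathcal K}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\E}{\mathbb E}

\begin{document}

\title{Thermally excited wave-packets for interacting particles:\\
An exponentially accurate representation that is never exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Boltzmann operator of an ideal Bose or Fermi gas is a positive mixture of products of Gaussian wave-packets. We extend this representation to interacting particles. For analytic pair potentials with a repulsive core, we give an explicit positive weight for the same wave-packets that reproduces the $N$-particle thermal state within $Ne^{-cT/T_q}$ in trace norm, where the temperature $T_q$ vanishes with $\hbar$. The constants depend neither on $N$ nor on the volume, and neither the density nor the coupling has to be small. We then prove that the error cannot in general decay faster than exponentially in $T$, and that it never vanishes: for $N\geq3$ and any nonconstant bounded or Coulomb interaction, there is no temperature at which the thermal state is a mixture of Slater determinants or permanents, whatever the orbitals.
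\end{abstract}

\maketitle

The picture of a gas as a collection of small objects, each with a position and a velocity, is older than quantum mechanics, and recovering it from the Boltzmann operator is an old problem. Wigner and Kirkwood expanded this operator in powers of $\hbar$ around the classical distribution \cite{WK}. Their expansion gives averages, but does not say which states the particles can be taken to occupy. Hornberger and Sipe answered this question for one free particle, by sharing the temperature between the width of a Gaussian wave-packet and its motion \cite{HS}. Chenu, Bra\'nczyk and Sipe \cite{CBS}, and then Chenu and Combescot \cite{CC}, showed that the Boltzmann operator of $N$ free bosons or fermions is diagonal, with a positive weight, in products of such wave-packets.

These identities stop at the ideal gas. For interacting systems, progress has mostly been made on lattices. Above a size-independent temperature, thermal states of spins are mixtures of product states \cite{BLMT,PZC}, and those of lattice fermions are mixtures of Gaussian states \cite{RCTJ,BR}. The proofs need bounded local terms, whereas kinetic energy and local density are unbounded in the continuum. There, one knows dimension-independent estimates on the Weyl symbol of $e^{-\beta H}$ for nearest-neighbor and mean-field potentials \cite{AJN}, and approximations of the thermal state of mean-field or weakly interacting Bose gases built on coherent states of the field \cite{DNN}. To our knowledge, it has remained open whether the wave-packet representation survives an ordinary pair interaction.

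We show here that it survives up to an exponentially small error. The wave-packets of Ref.~\cite{CC} need not be changed. Only their weight does, and it stays positive. The error on the full $N$-body state is at most $Ne^{-cT/T_q}$, so it lies beyond every order of the Wigner--Kirkwood expansion. We also show that the exponential law is optimal and that, for $N\geq3$, an exact representation exists for the ideal gas only. In contrast with spin systems, no finite temperature removes all the entanglement between interacting particles in the continuum.

Section~\ref{sec:wp} recalls the wave-packets, and Sec.~\ref{sec:H} specifies the interactions. In Sec.~\ref{sec:B}, we construct the representation of the Boltzmann operator (Result~1). In Sec.~\ref{sec:P}, we derive the limits that apply to any representation by product states (Results~2 and~3). Section~\ref{sec:D} discusses the consequences. The longer estimates are carried out in the Appendixes.

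\section{Wave-packet operators}\label{sec:wp}

We set $\hbar=m=k_B=1$ and consider spinless bosons or fermions in a periodic box of volume $L^D$. For a vector, $|\br|$ is the largest modulus of its components, while $\br^2$ is the sum of their squares. We split the temperature as $T=\TR+\TK$, with $\TR=\theta T$ and $0<\theta<1$. The wave-packet with label $z=(\bR,\bK)$ is
\begin{equation}
\langle\br\ket z=\Big(\frac{2\TR}{\pi}\Big)^{D/4}\sum_{\mathbf n\in\mathbb Z^D}
e^{-\TR(\br+L\mathbf n-\bR)^2+i\bK\cdot(\br+L\mathbf n-\bR)} .
\end{equation}
For $L\geq1$ and large $T$, we have $1/2\leq\langle z\ket z\leq2$. With $\bR$ in the box, $\bK\in\mathbb R^D$ and
\begin{equation}
d\nu(z)=\Big(\frac{T}{2\pi}\Big)^{D/2}d\bR\;\frac{e^{-\bK^2/2\TK}\,d\bK}{(2\pi\TK)^{D/2}},
\end{equation}
two Gaussian integrals give
\begin{equation}\label{eq:one}
\int d\nu(z)\,\ket z\bra z=e^{-\beta\hat\bk^2/2}\leq1 .
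\end{equation}
Let $\bz=(z_1,\dots,z_N)$ and $\ket\bz=a\dg_{z_1}\cdots a\dg_{z_N}\ket0$. Projecting the $N$th tensor power of Eq.~(\ref{eq:one}) on symmetric or antisymmetric states yields
\begin{equation}\label{eq:ideal}
\big\{e^{-\beta H_0}\big\}_N=\frac1{N!}\int d\nu(\bz)\,\ket\bz\bra\bz ,
\end{equation}
where $H_0$ is the kinetic energy. This is the ideal-gas representation of Refs.~\cite{CBS,CC}.

Statistics will enter through two consequences of the commutation relations. If $\gamma=\int d\mu(\phi)\ket\phi\bra\phi$ is a positive one-body operator and $\hat\gamma$ its second quantization, then
\begin{equation}\label{eq:add}
\int d\mu(\phi)\,\|a\dg_\phi\Psi\|^2=\bra\Psi\,\Tr\gamma\pm\hat\gamma\,\ket\Psi ,
\end{equation}
with the upper sign for bosons. For a state $\Psi$ of $n$ bosons,
\begin{equation}\label{eq:bose}
\|\phi\|\,\|\Psi\|\leq\|a\dg_\phi\Psi\|\leq\sqrt{n+1}\,\|\phi\|\,\|\Psi\| .
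\end{equation}

\section{Many-body Hamiltonians}\label{sec:H}

We consider
\begin{equation}
H=H_0+v_0V,\qquad V=\sum_{i<j}u(\br_i-\br_j),
\end{equation}
with $v_0>0$ and $u$ real, even and periodic. The box is divided into cubic cells $\Delta$, whose side $\ell$ is our unit of length. Until the end of Sec.~\ref{sec:B}, we make two assumptions.

(H1) \emph{Analyticity and decay.} The function $u$ is holomorphic for $|\im\br|<y_0$, where it obeys $|u(\br)|\leq\bar u(\re\br)$. Here $\bar u(\br)=[1+\operatorname{dist}(\br,L\mathbb Z^D)]^{-p}$ with $p>D$.

(H2) \emph{The core dominates the attraction.} For some $\alpha>0$, we have $u_+-2u_-\geq8\alpha$, where
\begin{equation}
u_+=\min_{|\br|\leq1}u(\br),\qquad
u_-=\sup_{\br}\sum_\Delta\sup_{\br'\in\Delta}\max\{-u(\br-\br'),0\}.
\end{equation}
Note that $u_+\leq1$ and $u_-<1/2$. Up to a constant factor, examples are the periodized forms of $e^{-\br^2}$, of $(1+\br^2)^{-p/2}$ and, for $D\leq3$, of the soft-core potential $[1+(\br^2)^3]^{-1}$. An analytic attractive tail can be added as long as (H2) holds.

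We introduce the coupling $g$, a quantum temperature $T_q$, and the large parameter $\Theta$,
\begin{equation}
g=\frac{v_0}{T},\qquad T_q=\max\{1,\sqrt{v_0}\},\qquad\Theta=\frac{T}{T_q}.
\end{equation}
In ordinary units, $k_BT_q$ is the larger of $\hbar^2/m\ell^2$ and $\hbar\sqrt{v_0/m\ell^2}$. We fix two arbitrary numbers $\bar g$ and $\bar n$, and take $g\leq\bar g$ and $N\leq\bar nL^D$. The letters $c$ and $C$ denote positive constants that depend only on $D,\theta,y_0,p,\alpha,\bar g$ and $\bar n$. We always take $\Theta$ larger than such a constant.

The construction uses a length cutoff $\delta$ and an occupation cutoff $M$,
\begin{equation}
\delta=\delta_0/\sqrt{T_q},\qquad M=\lfloor\sqrt{T_q}/g\rfloor ,
\end{equation}
where $\delta_0\leq\min\{1,y_0/12\}$ is a small constant. Since $v_0\leq T_q^2$ and $T_q\leq\max\{1,\bar g\Theta\}$, we have $M\geq c\sqrt\Theta$ and
\begin{equation}\label{eq:scales}
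T\delta^2=\delta_0^2\Theta,\quad gM\delta\leq\delta_0,\quad gM^2\geq\frac\Theta4,\quad
\frac12\leq gM\leq C\sqrt\Theta,\quad\Theta\leq T\leq C\Theta^2 .
\end{equation}

A cell is \emph{crowded} if it holds more than $M$ points. For a configuration $x$ with $n_\Delta$ points in cell $\Delta$, we set
\begin{equation}
Q(x)=\sum_{\Delta\ \rm crowded}n_\Delta^2,\qquad U(x)=V(x)-\alpha Q(x).
\end{equation}
Suppose that a most populated cell $\Delta$ holds $q>M$ points. Emptying it lowers $V$ by at least $u_+q(q-1)/2-u_-q^2\geq3\alpha q^2$, so that
\begin{equation}\label{eq:remove}
U(x)\geq U(x\setminus\Delta)+2\alpha q^2 .
\end{equation}
This way of controlling dense cells comes from the theory of superstable classical gases \cite{Ruelle}.

\section{Boltzmann operator}\label{sec:B}

We first treat the particles as distinguishable, and impose the statistics in step (v).

(i) Let $\bX=(\br+\br')/2$ and $\bs=\br-\br'$. Let $\bb(t)$, $0\leq t\leq1$, be a Brownian bridge with variance $\beta t(1-t)$ per component. With a function $F(\bX,\bs,\bb)$, periodic in $\bX$, we associate the one-particle operator with kernel
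\begin{equation}\label{eq:F}
\mathcal F[F](\br,\br')=\Big(\frac{T}{2\pi}\Big)^{D/2}e^{-T\bs^2/2}\;\E\,F(\bX,\bs,\bb).
\end{equation}
It acts on periodic functions by integration of $\br'$ over $\mathbb R^D$. The Feynman--Kac formula \cite{Simon} then reads
\begin{equation}\label{eq:FK}
e^{-\beta H}=\mathcal F^{\otimes N}[e^{-\mathcal A}],\qquad
\mathcal A=g\int_0^1dt\,V\big(\bm\omega_1(t),\dots,\bm\omega_N(t)\big),
\end{equation}
with $\bm\omega_i(t)=\bX_i+(\frac12-t)\bs_i+\bb_i(t)$. We call $F$ \emph{regular} if it is bounded, continuous, and holomorphic in $(\bX,\bs)$ for $|\im\bX|,|\im\bs|<2\delta$. By (H1), $e^{-\mathcal A}$ is regular in the variables of all particles.

(ii) Passing to wave-packets smears $\bX$ and $\bs$ with Gaussians. On a holomorphic function, a Gaussian smearing is undone by a second one in the perpendicular direction of the complex plane. We therefore introduce independent centered Gaussian vectors $\bm\xi$ and $\bm\eta$, with variances $1/4\TR$ and $1/\TK$ per component. We write $\E'$ for the average over $(\bm\xi,\bm\eta,\bb)$ conditioned on $|\bm\xi|,|\bm\eta|,\sup_t|\bb(t)|\leq\delta$, and $\nu'$ for the restriction of $\nu$ to $|\bK|\leq\delta\TK$. The operator
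\begin{equation}\label{eq:G}
\mathcal G[F]=\int d\nu'(z)\;\E'F(\bR+i\bm\xi,\;\bm\eta-i\bK/\TK,\;\bb)\;\ket z\bra z
\end{equation}
is diagonal in wave-packets. Appendix~\ref{app:one} shows that the remainder $\mathcal B=\mathcal F-\mathcal G$ is small. For every regular function of $l$ particles,
\begin{equation}\label{eq:B}
\pm\re\,\mathcal B^{\otimes l}[F]\leq\sup|F|\;\big(e^{-c\Theta}\gamma_0\big)^{\otimes l},
\qquad\gamma_0=(1+\hat\bk^2)^{-2D},
\end{equation}
where $\re$ denotes the Hermitian part. Note that $\gamma_0\leq1$ and $\Tr\gamma_0\leq CL^D$.

(iii) Replacing $\mathcal F$ by $\mathcal G$ in Eq.~(\ref{eq:FK}) attaches to each wave-packet an independent complex path
\begin{equation}\label{eq:path}
\bm\omega_i(t)=\bR_i+i\bm\xi_i+\big(\tfrac12-t\big)\big(\bm\eta_i-i\bK_i/\TK\big)+\bb_i(t),
\end{equation}
which stays within $3\delta$ of $\bR_i$. We call $\bz$ \emph{admissible} if its set of centers, denoted $R$, has no crowded cell. For any number of wave-packets, we define the weight
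\begin{equation}\label{eq:f}
f(\bz)=\E'\exp\Big[-g\sum_{i<j}\int_0^1dt\;u\big(\bm\omega_i(t)-\bm\omega_j(t)\big)\Big]
\end{equation}
if $\bz$ is admissible, and $f(\bz)=0$ otherwise.

This weight is real, because $\overline{\bm\omega_i(1-t)}$ has the same law as $\bm\omega_i(t)$. To see that it is positive for admissible $\bz$, we write
\begin{equation}
f(\bz)=e^{-gV(R)}\,Y(\bz),\qquad Y(\bz)=\E'e^{-\sum_{i<j}\varphi_{ij}},\qquad
\varphi_{ij}=g\int_0^1dt\,\big[u(\bm\omega_i-\bm\omega_j)-u(\bR_i-\bR_j)\big].
\end{equation}
Cauchy's estimate bounds the supremum norm $\|\varphi_{ij}\|$ by $Cg\delta\,\bar u(\bR_i-\bR_j)$. For small $\delta_0$, this gives
\begin{equation}\label{eq:weak}
\sum_{j\neq i}\|\varphi_{ij}\|\leq CgM\delta\leq\frac1{16}.
\end{equation}
Thus the quantum fluctuations are weakly coupled, even when the centers are strongly coupled. Appendix~\ref{app:weight} deduces that deleting one wave-packet changes $Y$ by a controlled factor,
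\begin{equation}\label{eq:ratio}
\frac23\leq\frac{Y(\bz)}{Y(\bz\setminus z_i)}\leq\frac43 .
\end{equation}
Since $Y=1$ for the empty configuration, $f(\bz)>0$.

(iv) We now bound what has been left out. Expanding Eq.~(\ref{eq:FK}) over the subsets $S$ of particles gives
\begin{equation}\label{eq:expand}
e^{-\beta H}=\sum_S\big(\mathcal B^{\otimes S}\otimes\mathcal G^{\otimes S^c}\big)[e^{-\mathcal A}].
\end{equation}
Let $\bz^\circ$ be what remains of $\bz$ when its crowded cells are emptied, and let $n^*$ be the number of wave-packets so removed. We define
\begin{equation}\label{eq:fbar}
\bar f(\bz)=3^{n^*}Y(\bz^\circ)\,\sup_y\exp\big[-gU(R\cup y)-gM\,\#y\big]\;\geq f(\bz),
\end{equation}
where $y$ runs over all finite configurations of $\#y\geq0$ additional points. These points stand for the particles of $S$. Let $l=\#S$, and let the other particles follow the paths (\ref{eq:path}). Appendix~\ref{app:weight} shows that, for all values of the variables of $S$ in the domain of regularity,
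\begin{equation}\label{eq:major}
|\E'e^{-\mathcal A}|\leq\big(Ce^{gM}\big)^{l}\,\bar f(\bz).
\end{equation}
Let $W_n=\int d\nu'(\bz)f(\bz)\bigotimes_{i=1}^n\ket{z_i}\bra{z_i}$, and define $\bar W_n$ in the same way from $\bar f$. Since $gM\leq C\sqrt\Theta$, the factor $Ce^{gM}$ is absorbed by the factor $e^{-c\Theta}$ of Eq.~(\ref{eq:B}). Equations (\ref{eq:B}), (\ref{eq:expand}) and (\ref{eq:major}) then give the operator inequality
\begin{equation}\label{eq:op}
\pm\big(e^{-\beta H}-W_N\big)\leq\bar W_N-W_N+\sum_{S\neq\emptyset}\big(e^{-c\Theta}\gamma_0\big)^{\otimes S}\otimes\bar W_{N-\#S}.
\end{equation}

(v) An operator inequality survives the projection $\Pi_N$ on symmetric or antisymmetric states. This is why fermionic signs cause no difficulty. Let
\begin{equation}
Z_n=\Tr\Pi_nW_n=\frac1{n!}\int d\nu'(\bz)\,f(\bz)\,\langle\bz\ket\bz,\qquad\bar Z_n=\Tr\Pi_n\bar W_n .
\end{equation}
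We use the fact that $\pm O\leq O'$ implies $\|O\|_1\leq\Tr O'$. We apply Eq.~(\ref{eq:add}) once for each particle of $S$, with $\Tr\gamma_0\pm\hat\gamma_0\leq CL^D$. The $\binom Nl$ sets of size $l$ each come with a normalization factor $(N-l)!/N!$, so that
\begin{equation}\label{eq:trace}
\big\|\{e^{-\beta H}\}_N-\Pi_NW_N\big\|_1\leq\bar Z_N-Z_N+\sum_{l=1}^N\frac{(Ce^{-c\Theta}L^D)^l}{l!}\,\bar Z_{N-l}.
\end{equation}
Appendix~\ref{app:trace} proves that, for $n\leq N$,
\begin{equation}\label{eq:Z}
Z_{n-1}\leq\frac{CN}{L^DT^{D/2}}\,Z_n,\qquad\bar Z_n-Z_n\leq CNe^{-c\Theta}Z_n\leq Z_n .
\end{equation}
The first inequality always holds, and shows that $Z_N>0$. The second holds for $N\leq e^{c_1\Theta}$, with $c_1$ a small constant. In that case, the right-hand side of Eq.~(\ref{eq:trace}) is at most $CNe^{-c\Theta}Z_N$, and normalizing both operators costs a factor $2$. If instead $N>e^{c_1\Theta}$, then $Ne^{-c_1\Theta/2}\geq2$, which bounds the distance between any two states. We have thus obtained our main result.

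\medskip
\noindent\textbf{Result 1.} \emph{Assume (H1) and (H2), and fix $\theta$, $\bar g$ and $\bar n$. There are constants $c,\Theta_0>0$, independent of $N$, $L$, $T$ and $v_0$, with the following property. If $T\geq\Theta_0T_q$, $v_0\leq\bar gT$ and $N\leq\bar nL^D$, the weight (\ref{eq:f}) is nonnegative, and the thermal state $\rho$ of $N$ bosons or $N$ fermions obeys}
\begin{equation}\label{eq:main}
\Big\|\,\rho-\frac1{N!\,Z_N}\int d\nu'(\bz)\,f(\bz)\;
a\dg_{z_1}\cdots a\dg_{z_N}\ket0\bra0a_{z_N}\cdots a_{z_1}\Big\|_1\leq N\,e^{-cT/T_q}.
\end{equation}

\section{Mixtures of product states}\label{sec:P}

One may hope to remove the error in Eq.~(\ref{eq:main}) with a better weight or with deformed wave-packets. To settle this, we allow all \emph{product states}, that is, all normalized vectors $\Psi=a\dg_{\phi_1}\cdots a\dg_{\phi_N}\ket0$ with arbitrary orbitals. Let $\mathcal E(T)$ be the trace-norm distance from $\rho$ to the set of their mixtures.

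In this section, $N\geq2$ and $L$ are fixed, and we drop (H1) and (H2). We only assume that $V$ is $H_0$-bounded with relative bound zero. This covers bounded potentials, as well as Coulomb and Yukawa potentials in three dimensions. Then $H_0\leq2H+C$, and the form domain of $H$ is the Sobolev space $H^1$. Constants may now depend on $N$, $L$ and the potential. We write $\psi_n$ and $E_n$ for the eigenstates and eigenvalues of $H$, and $\mathcal Z(T)$ for its partition function.

\subsection{Momentum tails}

A collision gives two particles large opposite momenta and leaves their total momentum unchanged. A product state cannot hold such a correlation: if one of its particles has a momentum tail, so does the total momentum. We now make this quantitative.

(i) For a bounded function $B\geq0$ of the one-particle momentum, let $m(B)=\|B^{\otimes N}\Psi\|$, $B_+=\max\{B,1\}$ and $B_-=\min\{B,1\}$. For a product state,
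\begin{equation}\label{eq:m}
m(B_+)\,m(B_-)\leq2^{N/2}N!\;m(B).
\end{equation}
Indeed, the orbitals can be chosen so that
\begin{equation}\label{eq:orb}
\prod_i\|\phi_i\|\leq1,\qquad\prod_i\|B\phi_i\|\leq m(B),\qquad m(B_\pm)\leq\sqrt{N!}\,\prod_i\|B_\pm\phi_i\| .
\end{equation}
For bosons, this is Eq.~(\ref{eq:bose}). For fermions, we take orthonormal $\phi_i$ such that the $B\phi_i$ are orthogonal, and use Hadamard's inequality. Moreover, each orbital obeys $\|B_+\phi\|\leq\sqrt2\max\{\|B\phi\|,\|\phi\|\}$ and $\|B_-\phi\|\leq\min\{\|B\phi\|,\|\phi\|\}$. Equation~(\ref{eq:m}) follows.

(ii) Take $\kappa$ large, and let $\epsilon=\Pr_\Psi(H>\kappa^2/100)$. Suppose that $\epsilon\leq1/16$. The component of $\Psi$ with $H\leq\kappa^2/100$ has kinetic energy at most $\kappa^2/32$. Hence the projection of $\Psi$ on $\max_i|k_{i,x}|>\kappa$ has norm at most $1/4+1/4$.

The total momentum $P_x$ commutes with $H$, and $H\geq N\kappa^2/4-C$ on the subspace $P_x>N\kappa$. Hence $\Pr_\Psi(P_x>N\kappa)\leq\epsilon$.

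We now choose $B=1$ for $|k_x|\leq\kappa$, $B=t\geq1$ for $k_x>2N\kappa$, and $B=0$ elsewhere. A component of $B^{\otimes N}\Psi$ that contains a fast particle has $P_x>N\kappa$. Therefore
\begin{equation}
m(B)^2\leq1+t^{2N}\epsilon,\qquad m(B_-)^2\geq\tfrac34,\qquad
m(B_+)^2\geq t^2\,{\Pr}_\Psi\big(\max_ik_{i,x}>2N\kappa\big).
\end{equation}
With $t=\epsilon^{-1/2N}$, or $t\to\infty$ if $\epsilon=0$, Eq.~(\ref{eq:m}) bounds the last probability by $C\epsilon^{1/N}$. This bound is trivial for $\epsilon>1/16$. Summing over the $2D$ directions, we find for large $E$
\begin{equation}
{\Pr}_\Psi(H_0>E)\leq C\,\big[{\Pr}_\Psi(H>c_0E)\big]^{1/N},\qquad c_0=\frac1{200DN^3}.
\end{equation}

(iii) By concavity, the same inequality holds for mixtures. Comparing $\rho$ with a nearly optimal mixture, and applying Markov's inequality to $e^{H/2T}$, we obtain
\begin{equation}\label{eq:tail}
{\Pr}_\rho(H_0>E)\leq C\Big[\mathcal E(T)+\frac{\mathcal Z(2T)}{\mathcal Z(T)}\,e^{-c_0E/2T}\Big]^{1/N}.
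\end{equation}
Neither $C$ nor the threshold on $E$ depends on $T$.

\subsection{Optimality of the exponential law}

(i) Suppose that an eigenstate $\psi_n$ is holomorphic in a tube around the real domain. Then
\begin{equation}\label{eq:V}
v_0V=E_n+\frac{\nabla^2\psi_n}{2\psi_n}
\end{equation}
is meromorphic in $\br_1$ in this tube, for almost all $\br_2,\dots,\br_N$. Let $V_j$ denote $V$ with $\br_j$ replaced by a generic point $\br_0$. As a function of $\br_1$,
\begin{equation}\label{eq:slice}
V+\sum_{j\geq2}(V_j-V)=(N-1)\,u(\br_1-\br_0)+{\rm const}.
\end{equation}
So $u$ coincides almost everywhere with a function meromorphic in the tube.

(ii) Suppose now that $\mathcal E(T)\leq e^{-\lambda T}$ for all large $T$. We have $\ket{\psi_n}\bra{\psi_n}\leq\mathcal Z(T)e^{\beta E_n}\rho$, and $c\leq\mathcal Z(T)\leq CT^{ND/2}$ for $T\geq1$. Since $\psi_n$ does not depend on $T$, we may use Eq.~(\ref{eq:tail}) at $T=\sqrt{c_0E/2\lambda}$. This gives
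\begin{equation}
{\Pr}_{\psi_n}(H_0>E)\leq C_\lambda E^{C}\exp\big[-\sqrt{c_0\lambda E/2}\,/N\big].
\end{equation}
Up to powers, the Fourier coefficients of $\psi_n$ thus decay exponentially at the rate $\sqrt{c_0\lambda}/4N$. Together with (i), this proves the following.

\medskip
\noindent\textbf{Result 2.} \emph{If $\mathcal E(T)\leq e^{-\lambda T}$ for all large $T$, then $u$ extends meromorphically to the tube $(\im\br)^2<c_0\lambda/16N^2$.}
\medskip

Exponential accuracy therefore requires an analyticity assumption. Moreover, consider the periodized potential $(1+\br^2)^{-p/2}$, with $p>D$ not an even integer. Result~1 applies to it. Along $\br=(iy,0,\dots,0)$, it diverges with a noninteger power as $y\to1$, so it is not meromorphic there. For any $\lambda>16N^2/c_0$, we thus have $\mathcal E(T)>e^{-\lambda T}$ at arbitrarily large temperatures. No choice of weight or orbitals can turn Eq.~(\ref{eq:main}) into a faster-than-exponential law.

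\subsection{Absence of an exact representation}

Suppose that $N\geq3$ and that $\mathcal E(T)=0$ at one temperature.

(i) Product states form a closed set. Indeed, by Eq.~(\ref{eq:orb}), their orbitals can be taken in the unit ball, and the limit of a convergent sequence of product states is the product of weak limit points of the orbitals. The closed convex hull of a closed set of states consists of the barycenters of probability measures on that set \cite{HSW}. Hence $\rho=\int d\mu(\Psi)\ket\Psi\bra\Psi$, with $\mu$ carried by product states.

(ii) Equation~(\ref{eq:tail}) gives $\Tr\rho\,e^{\tau H_0}<\infty$ for some $\tau>0$. So every $\psi_n$, and almost every $\Psi$, has Fourier coefficients with Gaussian decay. These functions are entire, and they and their derivatives grow at most like $e^{C\max_i|\br_i|^2}$.

The orbitals of $\Psi$ are entire too. For fermions, they are contractions of $\Psi$. For bosons, this follows from Eq.~(\ref{eq:orb}) with $B$ increasing to $e^{\tau\bk^2/4}$.

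Let $\mathcal L$ evaluate a function, or a combination of its derivatives, at a complex point. The functional $\mathcal Le^{-\tau H_0/2}$ is bounded, so
\begin{equation}\label{eq:transfer}
\int d\mu\,|\mathcal L\Psi|^2=\frac1{\mathcal Z}\sum_ne^{-\beta E_n}|\mathcal L\psi_n|^2 .
\end{equation}
By continuity and separability, a family of such linear conditions holds for all $\psi_n$ if and only if it holds for almost all $\Psi$.

(iii) By Eqs.~(\ref{eq:V}) and (\ref{eq:slice}), $u$ is meromorphic on $\mathbb C^D$. Suppose that it is singular at $\bw$. Then $V$ is singular at generic points of the set $\br_1-\br_2=\bw$, and Eq.~(\ref{eq:V}) forces every $\psi_n$ to vanish on this set. So almost every $\Psi$ obeys
\begin{equation}\label{eq:zero}
\Psi(\br+\bw,\br,\br_3,\dots,\br_N)=0
\end{equation}
for all complex arguments and all singular points $\bw$. Appendix~\ref{app:poles} shows that this is incompatible with the product form. Hence $u$ is entire.

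(iv) We finally use the lemma on the logarithmic derivative in several variables \cite{Vitter}. It states that, for an entire function $h\not\equiv0$ of finite order, the average of $\log^+|\partial_jh/h|$ over the sphere of radius $\varrho$ is $O(\log\varrho)$, outside a set of radii of finite measure. We apply it to $\psi_n$ and to its nonzero first derivatives. By Eq.~(\ref{eq:V}), the spherical average of $\log^+|V|$ is $O(\log\varrho)$ along a sequence $\varrho\to\infty$.

Since $V$ is entire, $\log^+|V|$ is subharmonic, and Poisson's formula gives $|V|\leq\varrho^C$ in the ball of radius $\varrho/2$. So $V$ is a polynomial. Being periodic, it is constant, and so is $u$ by Eq.~(\ref{eq:slice}). Conversely, Eq.~(\ref{eq:ideal}) applies when $u$ is constant. We conclude as follows.

\medskip
\noindent\textbf{Result 3.} \emph{For $N\geq3$ bosons or fermions, in any dimension and at any temperature $0<T<\infty$, one has $\mathcal E(T)=0$ if and only if $u$ is constant almost everywhere.}

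\section{Discussion}\label{sec:D}

Since Eq.~(\ref{eq:main}) holds in trace norm, it controls all bounded observables at once. In particular, a correlation function $\Tr[\rho\,O_1(t)O_2]$, with the full interacting dynamics, can be computed from the wave-packet mixture with an error at most $\|O_1\|\|O_2\|Ne^{-cT/T_q}$, at all times. The freedom in splitting $T$ into $\TR+\TK$ also survives the interaction, since any fixed $\theta$ in $(0,1)$ is allowed.

Result~1 covers two limits. When $T\to\infty$ for a given potential, the error is exponentially small in $T$. When $\hbar\to0$ at given temperature, density and potential, $T_q$ is proportional to $\hbar$ and the error is at most $Ne^{-c'/\hbar}$. In this second limit, $\delta\to0$ and $M\to\infty$, so that $f$ tends to the classical factor $e^{-\beta v_0V(R)}$ for each configuration. The proof expands only in the quantum fluctuations, and makes no assumption on the phase of the classical system.

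Some questions remain open. We have not optimized $c$ or $\Theta_0$, and the exponents in Results~1 and~2 do not match. Equation~(\ref{eq:main}) is informative when $T$ exceeds a multiple of $T_q\ln N$; we have not derived a statement per particle for $N\to\infty$ at fixed $T$. For potentials that are not meromorphic near the real domain, Result~2 excludes an exponential law but does not give the true rate.

\textbf{In conclusion}, the thermal state of an interacting Bose or Fermi gas with an analytic, core-dominated potential is a positive mixture of the ideal-gas wave-packets, with the weight (\ref{eq:f}), up to an error that is linear in $N$ and exponentially small in $T/T_q$. Some error is unavoidable, because interacting particles in the continuum remain entangled at every finite temperature.

\appendix

\section{From paths to wave-packets}\label{app:one}

We prove Eq.~(\ref{eq:B}). With $\bm\xi'=\bR-\bX$ and $\bm\zeta=\bm\eta-i\bK/\TK$, the kernel of the operator (\ref{eq:G}) is
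\begin{equation}\label{eq:Gker}
\Big(\frac{T}{2\pi}\Big)^{D/2}e^{-\TR\bs^2/2}\;
\E'\Big[1_{|\bK|\leq\delta\TK}\,e^{i\bK\cdot\bs}\,F(\bX+\bm\xi'+i\bm\xi,\bm\zeta,\bb)\Big].
\end{equation}
The average now also runs over Gaussian vectors $\bm\xi'$ and $\bK$, with variances $1/4\TR$ and $\TK$. The kernels (\ref{eq:F}) and (\ref{eq:Gker}) are holomorphic for $|\im\bX|,|\im\bs|\leq1/T$, and $1/T\leq\delta/2$. In this domain, $|e^{i\bK\cdot\bs}|\leq C$, and we claim that
\begin{equation}\label{eq:Bker}
|\mathcal B[F](\bX,\bs)|\leq CT^{D/2}e^{-cT\delta^2}e^{-|\re\bs|}\sup|F| .
\end{equation}
For $|\re\bs|>\delta/2$, each kernel obeys this bound through its Gaussian prefactor. For $|\re\bs|\leq\delta/2$, we take $\sup|F|=1$ and proceed in three steps, each with an error $O(e^{-cT\delta^2})$.

(i) The event excluded by the conditioning has probability $O(e^{-cT\delta^2})$. This follows from Gaussian tails and from $\Pr(\sup_t|\bb|>\delta)\leq2De^{-2T\delta^2}$. We may therefore drop the normalization of $\E'$ and the restriction on $\bb$.

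(ii) Each component of $\bm\xi'+i\bm\xi$ is a rotation-invariant complex Gaussian. It lies in the disc of radius $\delta$, except with probability $e^{-2\TR\delta^2}$. By the mean-value property on this disc, we may replace $\bX+\bm\xi'+i\bm\xi$ by $\bX$.

(iii) Each component $\zeta$ of $\bm\zeta$ is integrated over the square $|\re\zeta|,|\im\zeta|\leq\delta$, with density $(\TK/2\pi)e^{-\TK|\zeta|^2/2}$. For holomorphic $h$, let
\begin{equation}
\chi(\zeta)=h(\zeta)\,e^{-\TK|\zeta|^2/2+iKs},\qquad iKs=-\tfrac12\TK\,s\,(\zeta-\bar\zeta).
\end{equation}
Then $\partial\chi/\partial\bar\zeta=-\frac12\TK(\zeta-s)\chi$ and $\chi(s)=h(s)e^{-\TK s^2/2}$. The Cauchy--Pompeiu formula on the square gives
\begin{equation}
\frac{\TK}{2\pi}\int d^2\zeta\,\chi(\zeta)=h(s)\,e^{-\TK s^2/2}-\frac1{2\pi i}\oint\frac{\chi(\zeta)\,d\zeta}{\zeta-s}.
\end{equation}
On the boundary, $|\zeta-s|\geq\delta/2$ and $|\chi|\leq Ce^{-\TK\delta^2/2}\sup|h|$. We apply this to the $D$ components in turn.

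The average in Eq.~(\ref{eq:Gker}) has become $e^{-\TK\bs^2/2}\,\E F(\bX,\bs,\bb)$. Since $\TR+\TK=T$, this proves Eq.~(\ref{eq:Bker}).

Applying $\mathcal B$ to one particle leaves a regular function of the others, so Eq.~(\ref{eq:Bker}) multiplies over $l$ particles. By Cauchy's estimate, derivatives of order up to $4D$ cost $CT^{4D}$ per particle, which Eq.~(\ref{eq:scales}) absorbs into the exponential. Let $J=(1-\nabla^2)^D$. The kernel of $J^{\otimes l}\mathcal B^{\otimes l}[F]J^{\otimes l}$ is then bounded by $\sup|F|\prod_iCe^{-c\Theta}e^{-|\br_i-\br_i'|}$. By the Schur test, its operator norm is at most $e^{-cl\Theta}\sup|F|$, with a smaller $c$. As $\gamma_0=J^{-2}$, this is Eq.~(\ref{eq:B}).

\section{Bounds on the weight}\label{app:weight}

(i) We use a standard induction for complex partition functions \cite{DB}. Let $\omega_i$ be independent random variables, and let $\varphi_i(\omega_i)$ and $\varphi_{ij}(\omega_i,\omega_j)$ be complex functions such that
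\begin{equation}\label{eq:cond}
\|\varphi_i\|+\sum_{j\neq i}\|\varphi_{ij}\|\leq\frac18\qquad\text{for all }i .
\end{equation}
Let $Y=\E\exp(-\sum_i\varphi_i-\sum_{i<j}\varphi_{ij})$. Let $Y(\omega_i)$ be the same average with $\omega_i$ frozen, and $Y_i$ the one with all terms involving $i$ deleted. We claim that
\begin{equation}\label{eq:ind}
Y\neq0,\qquad|Y/Y_i-1|\leq\tfrac13,\qquad|Y(\omega_i)/Y|\leq2 .
\end{equation}
The last bound has a useful consequence. If the one-body terms are changed by $\varphi_j'$, with Eq.~(\ref{eq:cond}) valid before and after, then differentiating $\ln Y$ along the linear interpolation shows that
\begin{equation}\label{eq:field}
Y\to Ye^{\chi},\qquad|\chi|\leq2\sum_j\|\varphi_j'\| .
\end{equation}
Assume Eq.~(\ref{eq:ind}) for systems with one variable less. Freezing $\omega_i$ adds $\varphi_{ij}(\omega_i,\cdot)$ to each $\varphi_j$, and preserves Eq.~(\ref{eq:cond}) for the other variables. By Eq.~(\ref{eq:field}), $Y(\omega_i)=Y_ie^\chi$ with $|\chi|\leq1/4$, so $|e^\chi-1|<1/3$. Averaging over $\omega_i$ gives the first two statements, and $(4/3)/(2/3)=2$ gives the third. Equation~(\ref{eq:ratio}) is the special case $\varphi_i=0$, with $Y$ real.

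(ii) We also need large one-body terms. Suppose that $\sum_j\|\varphi_{ij}\|\leq1/16$ for all $i$, and that $\sum_i\|\varphi_i\|\leq k/16$. If $Y^0$ is the average without one-body terms, then
\begin{equation}\label{eq:large}
|Y|\leq3^k|Y^0| .
\end{equation}
To see this, we freeze the variables with $\|\varphi_i\|>1/16$, of which there are at most $k$. The other variables obey Eq.~(\ref{eq:cond}). We bound the terms that involve only frozen variables by their norms, and remove all remaining one-body terms with Eq.~(\ref{eq:field}). This costs at most $e^{5k/16}$. Restoring the frozen variables with Eq.~(\ref{eq:ind}) costs at most $(3/2)^k$, and $\frac32e^{5/16}<3$.

(iii) We now prove Eq.~(\ref{eq:major}). Let $G$ label the wave-packets of $\bz^\circ$, and let $I$ label the other $k=l+n^*$ particles. We freeze the paths of $I$ and write
\begin{equation}
\mathcal A=g\int_0^1dt\,V\big(\bm\omega_I(t),R_G\big)+\sum_{j\in G}\varphi_j+\sum_{j<j'\in G}\varphi_{jj'},\qquad
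\varphi_j=g\sum_{i\in I}\int_0^1dt\,\big[u(\bm\omega_i-\bm\omega_j)-u(\bm\omega_i-\bR_j)\big].
\end{equation}
Since $G$ has no crowded cell, $\sum_j\|\varphi_j\|\leq CgM\delta\,k\leq k/16$. By Eqs.~(\ref{eq:weak}) and (\ref{eq:large}), averaging the exponential of the last two sums gives at most $3^kY(\bz^\circ)$ in modulus.

In the first term, we fix $t$ and let $x=R\cup y$, with $y=\re\bm\omega_S(t)$. Each path of $I$ is within $3\delta$ of the corresponding point of $x$. Hence
\begin{equation}
\big|V(\bm\omega_I(t),R_G)-V(x)\big|\leq C\delta\sum_{i\in I}\sum_j\bar u(\mathbf x_i-\mathbf x_j)\leq C\delta\,\big[Mk+Q(x)\big].
\end{equation}
For the second inequality, uncrowded cells contribute at most $CM$ to each inner sum. A crowded cell $\Delta'$ and any cell $\Delta$ contribute at most $n_\Delta n_{\Delta'}\leq n_{\Delta'}^2+n_\Delta^21_{n_\Delta>M}$, times a summable function of their distance.

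Since $Mn^*\leq Q(x)$, a small $\delta_0$ gives $g\re V(\bm\omega_I(t),R_G)\geq gU(x)-Cl$. Equation~(\ref{eq:major}) then follows from the definition (\ref{eq:fbar}).

\section{Bounds on the traces}\label{app:trace}

(i) \emph{Adding a wave-packet.} Let $\bz$ be admissible, with $n-1<N$ wave-packets. The cells that already hold $M$ centers fill a volume at most $N/M\leq L^D/4$. By Markov's inequality, $\sum_j\bar u(\bR-\bR_j)\leq C$ outside a volume $L^D/4$. For $\bR$ in the remaining region, Eq.~(\ref{eq:ratio}) gives $f(\bz\cup z)\geq cf(\bz)$.

Let $\gamma=\int d\nu'\ket z\bra z$, with $\bR$ restricted to this region. Then $\Tr\gamma\geq cL^DT^{D/2}$, while $\hat\gamma\leq N\leq\bar nL^D$ by Eq.~(\ref{eq:one}). For large $T$, Eq.~(\ref{eq:add}) gives $nZ_n\geq cL^DT^{D/2}Z_{n-1}$ for both statistics. This is the first inequality of Eq.~(\ref{eq:Z}).

(ii) \emph{Bose enhancement in one cell.} From now on, $N\leq e^{c_1\Theta}$. Let $\Psi$ be a product of fewer than $N$ wave-packets, with at most $q\geq1$ centers per cell. We show that
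\begin{equation}\label{eq:cell}
\int_{\bR\in\Delta}d\nu'(z)\,\|a\dg_z\Psi\|^2\leq C\,(T^{D/2}+q)\,\|\Psi\|^2 .
\end{equation}
The operator $\gamma=\int_{\bR\in\Delta}d\nu'\ket z\bra z$ has trace at most $T^{D/2}$. By Eq.~(\ref{eq:add}), this settles the case of fermions. For bosons, we must also bound $\hat\gamma$.

Let $P$ project on the positions within distance $1$ of $\Delta$. A wave-packet has norm at most $Ce^{-cT}$ beyond distance $1$ from its center. Hence
\begin{equation}
\gamma\leq2P\gamma P+2(1-P)\gamma(1-P)\leq2P+Ce^{-cT}.
\end{equation}
At most $5^Dq$ centers lie at distance less than $2$ from $\Delta$. We replace every other orbital $\ket{z_j}$ by $(1-P)\ket{z_j}$, and call the result $\Psi'$. This vector has at most $5^Dq$ particles in the range of $P$. Expanding the product and using both sides of Eq.~(\ref{eq:bose}), we find
\begin{equation}
\|\Psi'-\Psi\|\leq\big[(1+C\sqrt Ne^{-cT})^N-1\big]\|\Psi\|\leq N^{-1/2}\|\Psi\|
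\end{equation}
for small $c_1$. Since $\hat P\leq N$, it follows that $\|\hat P^{1/2}\Psi\|\leq C\sqrt q\,\|\Psi\|$. This proves Eq.~(\ref{eq:cell}).

(iii) \emph{Removing a crowded cell.} Consider the quantity maximized in Eq.~(\ref{eq:fbar}), including its prefactor. If $R\cup y$ has no crowded cell, then $U(R\cup y)\geq V(R)-M\,\#y$, and this quantity is at most $f(\bz)$. Iterating Eq.~(\ref{eq:remove}) also shows that the supremum is finite.

Otherwise, let $\Delta$ be a most populated cell. It holds $q>M$ points, of which $j$ are centers. By Eqs.~(\ref{eq:remove}) and (\ref{eq:ratio}), the quantity is at most $3^je^{-2\alpha gq^2}\bar f(\bz\setminus\Delta)$. If $j=0$, this is a fixed fraction of $\bar f(\bz)$, so such $y$ do not affect the supremum. Therefore
\begin{equation}
\bar f(\bz)\leq f(\bz)+\sum_\Delta\sum_{q>M}3^{j}\,e^{-2\alpha gq^2}\,\bar f(\bz\setminus\Delta),
\end{equation}
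where $\Delta$ runs over the cells with $j\geq1$ centers, and $q$ is at least the number of centers in any cell.

We multiply by $\langle\bz\ket\bz/n!$, choose the $j$ labels in $\binom nj$ ways, and integrate them one at a time with Eq.~(\ref{eq:cell}). This yields
\begin{equation}
\bar Z_n-Z_n\leq L^D\sum_{q>M}e^{-2\alpha gq^2}\sum_{j=1}^n\frac{[C(T^{D/2}+q)]^j}{j!}\,\bar Z_{n-j}.
\end{equation}
We have $\bar Z_0=Z_0=1$. Assume that $\bar Z_{n'}\leq2Z_{n'}$ for $n'<n$. By (i), the sum over $j$ is at most $2Z_nx_qe^{x_q}$, with $x_q=CNL^{-D}(1+qT^{-D/2})$. Using $gq\geq1/2$ and $gM^2\geq\Theta/4$, we obtain for large $T$
\begin{equation}
\frac{\bar Z_n-Z_n}{Z_n}\leq CN\sum_{q>M}q\,e^{-2\alpha gq^2+CqT^{-D/2}}
\leq CNe^{-\alpha\Theta/4}\sum_{q\geq1}q\,e^{-\alpha q/4}.
\end{equation}
For small $c_1$, this is less than $1$. The induction closes, and the second inequality of Eq.~(\ref{eq:Z}) follows.

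\section{Exclusion of poles}\label{app:poles}

We show that Eq.~(\ref{eq:zero}) leads to a contradiction.

(i) \emph{Bosons.} Let $h_i(\br)=\phi_i(\br+\bw)/\phi_i(\br)$. We put $j$ arguments of the permanent $\Psi$ at $\br+\bw$ and the others at $\br$, with $1\leq j\leq N-1$. Equation~(\ref{eq:zero}) says that the $j$th elementary symmetric polynomial of the $h_i$ vanishes. So $h_i=\lambda_ih_1$, where the $\lambda_i$ are the $N$ distinct $N$th roots of unity. They do not depend on $\br$, since $h_i/h_1$ is meromorphic. Then
\begin{equation}
\Psi(\br+\bw,\br-\bw,\br,\dots,\br)\propto\frac{h_1(\br)}{h_1(\br-\bw)}\,\prod_i\phi_i(\br)\,\sum_{i\neq j}\frac{\lambda_i}{\lambda_j},
\end{equation}
and the last sum equals $-N$. For $N\geq3$, the left-hand side contains the pair $(\br+\bw,\br)$ and must vanish. This is a contradiction.

(ii) \emph{Fermions, $D\geq2$.} The values of $\Phi=(\phi_1,\dots,\phi_N)$ span $\mathbb C^N$. Equation~(\ref{eq:zero}) therefore means that
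\begin{equation}\label{eq:par}
\Phi(\br+\bw)=h(\br)\,\Phi(\br)
\end{equation}
for a meromorphic scalar $h$. So every singular point of $u$ is a period of all the ratios $\phi_i/\phi_1$.

The singular points form a complex hypersurface, which is invariant under conjugation because $u$ is real. Differentiating along it shows that the ratios are constant in all its tangent directions. These directions span a conjugation-invariant space of dimension at least $D-1$. This space contains a real hyperplane $\Sigma$, which does not depend on $\Psi$.

Almost every $\Psi$, and hence every $\psi_n$, thus vanishes on the real hypersurface $\br_1-\br_2\in\Sigma$. The $\psi_n$ span a dense subspace of the antisymmetric part of $H^1$, on which restriction to a compact piece of hypersurface is continuous. All smooth antisymmetric functions would then vanish on this hypersurface. This is false, because it contains configurations of $N$ distinct points.

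(iii) \emph{Fermions, $D=1$.} Equation~(\ref{eq:par}) still holds, and gives $\Psi(r_1+w,r_2,\dots)=h(r_1)\Psi(r_1,r_2,\dots)$. The ratios $\phi_i/\phi_1$ are not all constant, so $\partial_1\Psi$ does not vanish identically at $r_1=r_2$, nor therefore at $r_1=r_2+w$. By Eq.~(\ref{eq:transfer}), some $\psi_n$ has a simple zero there. Since $V\psi_n$ is entire, the pole of $v_0u$ at $w$ is simple. We call its residue $iq\neq0$.

At $r_1=r_2+w$, the Schr\"odinger equation reduces to $\nabla^2\psi_n=2iq\,\partial_1\psi_n$. By Eq.~(\ref{eq:transfer}), almost every $\Psi$ obeys the same condition. As $\Psi$ and $\nabla^2\Psi$ vanish at $r_1=r_2$, this condition reads $h'=iqh$. So $h\propto e^{iqr}$, and periodicity requires $q\in(2\pi/L)\mathbb Z$. It follows that
\begin{equation}
\Psi(r_1+w,r_2-w,r_3,\dots)=e^{iq(r_1-r_2+w)}\,\Psi(r_1,r_2,r_3,\dots).
\end{equation}
This is a linear relation, independent of $\Psi$, between the Fourier coefficients at $(k_1,k_2,\dots)$ and $(k_1-q,k_2+q,\dots)$. For generic momenta, antisymmetry does not imply it. A nonzero vector is thus orthogonal to almost every $\Psi$, which is impossible because $\rho$ has a trivial kernel.

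\end{document}
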